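\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ham}{{\cal H}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bn}{{\bf n}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\mel}[3]{\langle#1|#2|#3\rangle}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\adj}{\mathop{\rm adj}}

\begin{document}

\title{The magnetic anisotropy of a spin from its diabolical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degeneracies of the biaxial spin Hamiltonian of Fe$_8$ are known to form
a perfect lattice in magnetic field space. This paper allows anisotropy of
arbitrary order, and proves the converse: if the degeneracies of a spin $J$
are conical and lie on any $2J\times2J$ grid, its anisotropy is quadratic and
biaxial. More generally, coplanar degeneracies are shown to force a mirror
symmetry, and the Hamiltonians whose degeneracies are conical and lie on $2J$
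parallel lines of a plane are classified, and their points located exactly.
Bruno's conjecture that the diabolical points determine the Hamiltonian is then
proved, for every $J$ and with a linear error bound, on an open set which
contains every nonzero quadratic anisotropy.
\end{abstract}

At low temperatures the molecule Fe$_8$ behaves as a single spin $J=10$. Its
simplest model is
\begin{equation}
\ham = k_1J_x^2+k_2J_y^2-\bh\cdot\bJ, \qquad k_1>k_2>0, \label{biax}
\end{equation}
where $\bh=(x,y,z)$ is the applied field in energy units. The tunnel splittings
of this model vanish at isolated fields. The effect was predicted for a field
along the hard axis \cite{g93}, and observed both on and off that axis
\cite{ws}. The zeros are diabolical points in the sense of Berry and Wilkinson
\cite{bw}.

Semiclassical calculations \cite{g99,vf} place these points on the lattice
\begin{equation}
x=k_1\sqrt{1-\lambda}\,(r-s),\quad y=0,\quad
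z=k_1\sqrt{\lambda}\,(r+s-2J-1), \label{lattice}
\end{equation}
with $\lambda=k_2/k_1$ and $r,s=1,\dots,2J$. Garg \cite{g00} established the
points for the lowest pairs of levels by perturbation theory in $\lambda$. He
conjectured that the formula is exact on the hard axis, and that several pairs
of levels cross at one field. Ke\c{c}ecio\u{g}lu and Garg \cite{kg} then showed
that the whole lattice is exact, by rotating to a frame in which $\ham$ is
tridiagonal. With $N=2J+1$, the number of degenerate pairs is
\begin{equation}
T=\tfrac16N(N^2-1). \label{T}
\end{equation}
Recently, Ghassemi Tabrizi \cite{gt} has found a hidden symmetry at the lattice
points, and proved that all the intersections are conical.

These exact results concern quadratic anisotropy only. For a general
Hamiltonian
\begin{equation}
\ham=A-\bh\cdot\bJ \label{gen}
\end{equation}
much less is known. Particular fourth order terms have been studied
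perturbatively \cite{pg} and numerically \cite{lg}, and they can move points out
of the plane. Bruno \cite{bruno} showed that the topological indices of the
points always add up to $T$, and Frank {\it et al.} \cite{fppv} gave the upper
bound $N^2(N^2-1)/12$ on their number. Bruno also conjectured that $A$ is fixed
by its trace, its diabolical points, and their indices. We know of no previous
proof of this even when the points are those of Eq.~(\ref{lattice}). The
difficulty is that a rival Hamiltonian may contain large terms of every order,
and that its energies at the points are not given.

In this paper we find which Hamiltonians can produce the regular features of
Eq.~(\ref{lattice}), and use the answer to prove Bruno's conjecture on an open
set. Throughout, $J\ge1$, and $A$ is any Hermitian $N\times N$ matrix. Time
reversal invariance is not assumed.

We first fix the labelling. A {\it point} is a real pair $p=(E,\bh)$ such that
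$E$ is an eigenvalue of $\ham$ of multiplicity $d_p\ge2$. Thus two doublets at
one field count as two points. A point lies in a plane or on a line if its field
does. It is {\it conical} if $d_p=2$ and the doublet splits to first order in
every direction of $\delta\bh$. Numbering the levels $E_1\le\dots\le E_N$, we
record the fields and the levels that cross, but not the energies, in the set
\begin{equation}
D(A)=\{(\bh,k):\ E_k(\bh)=E_{k+1}(\bh)\}.
\end{equation}

We write $\ket i$, $i=1,\dots,N$, for the eigenstate of $J_z$ with eigenvalue
$m_i=J+1-i$, with phases such that $a_k=\mel k{J_x}{k+1}>0$. We call $A$ a
{\it chain} if it is real and tridiagonal in this basis, with
\begin{equation}
\mel iAi=f_i,\qquad \mel kA{k+1}=a_kb_k,\qquad
b_1,\dots,b_{2J}\ \hbox{distinct}. \label{chain}
\end{equation}
Chains have the form $f(J_z)+\{g(J_z),J_x\}$. They depend on $4J+1$ parameters,
and include anisotropies of all orders.

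Any plane can be brought to $y=0$, and any line to the $z$ axis, by rotating the
axes and shifting the origin of $\bh$. The shift only adds to $A$ a term linear
in $\bJ$. With this understood, the results are as follows.

\medskip
{\it Result 1.} For every $A$, the points in the plane $y=0$, and those on the
$z$ axis, obey
\begin{equation}
\sum_{\rm plane}\binom{d_p+1}3\le T,\qquad\qquad
\sum_{\rm axis}\binom{d_p}2\le\binom N2. \label{bounds}
\end{equation}
If the first bound is attained, or if all the points lie in the plane, then $A$
is real. If the second is attained, or if all the points lie on the axis, then
$A$ is diagonal.

\medskip
A real $A$ has a mirror symmetry in field space: it is invariant under time
reversal combined with a $180^\circ$ rotation about the $y$ axis. For an
anisotropy that is even in $\bJ$, coplanar points therefore imply a twofold
axis, and collinear points imply axial symmetry.

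\medskip
{\it Result 2.} (a) A chain has exactly $T$ points, all conical. The line
$x=b_k$, $y=0$ carries $k(N-k)$ of them, and their $z$ coordinates are the
eigenvalues of the matrix (\ref{Z}) below.

(b) Conversely, let the plane $y=0$ contain $T$ points of $A$. This is
automatic if all the points are conical and lie in that plane. Then these points
cannot be covered by fewer than $2J$ lines. If they are covered by $2J$ lines
parallel to the $z$ axis, $A$ is a chain.

(c) If they are also covered by $2J$ lines parallel to a second direction $\bn$,
then
\begin{equation}
A=\tfrac12\kappa\{J_z,\bn\cdot\bJ\}+\bh_0\cdot\bJ+{\rm const},
\qquad\kappa\ne0. \label{quad}
\end{equation}
Up to a rotation and shifts of the field and energy, this is the model
(\ref{biax}).

\medskip
Part (c) is the converse of the lattice theorem of Ref.~\cite{kg}. Equal spacing
of the lines is not assumed; it follows. To state the last result, let
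$\rho(A,A')$ be the least $\rho$ such that every $(\bh,k)\in D(A)$ has a partner
$(\bh',k)\in D(A')$ with $|\bh-\bh'|\le\rho$.

\medskip
{\it Result 3.} (a) Let $A$ be a chain or a diagonal matrix. If $A'$ is
Hermitian and $D(A)\subset D(A')$, then $A'-A$ is a multiple of the identity.

(b) Let $A_0$ be a chain, or a diagonal matrix whose points are all twofold.
There are a neighbourhood ${\cal U}$ of $A_0$ in the space of all Hermitian
matrices, and a constant $K$, such that
\begin{equation}
\|A'-A\|\le K\,\rho(A,A') \label{lip}
\end{equation}
for every $A\in{\cal U}$ and {\it every} Hermitian $A'$ with $\tr A'=\tr A$.

(c) There are $\epsilon>0$ and $K$, depending only on $J$, such that
(\ref{lip}) holds whenever $A=Q+W$, where $Q$ is a nonzero traceless quadratic
form in $\bJ$, and $\|W\|\le\epsilon\|Q\|$.

\medskip
Setting $\rho=0$ gives Bruno's conjecture for all these $A$. The indices are not
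needed, and $A'$ is not assumed to be close to $A$. The level labels, which are
part of Bruno's description of a point, cannot be dropped, since $A$ and $-A$
are degenerate at the same fields when $A$ is even in $\bJ$.

All the proofs use the matrix of cofactors
\begin{equation}
C=\adj M,\qquad M=E-A+\bh\cdot\bJ .
\end{equation}
Its entries are polynomials of degree at most $N-1$ in $(E,x,y,z)$. Their parts
of degree $N-1$ form the matrix $C^0=\adj M^0$, where $M^0=E+\bh\cdot\bJ$, and do
not depend on $A$. The real common zeros of the entries of $C$ are the points.
At a point, every entry vanishes to order at least $d_p-1$, because $d_p$ rows
of $M$ vanish there in a suitable basis. Let $I$ be the ideal of real
polynomials generated by the real and imaginary parts of these entries, and let
$R=\mathbb R[E,x,y,z]/I$. The local version of this algebra was used to count
degeneracies in Ref.~\cite{fppv}. We consider four arrangements of points in
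turn.

\medskip
{\it Case 1 --- a plane or line is full.} At $y=0$, $M^0$ is real, symmetric,
and tridiagonal. With $L_l=E+m_lz$, its cofactors for $i\le j$ are
\begin{equation}
C^0_{ij}=C^0_{ji}=(-x)^{j-i}\,a_i\cdots a_{j-1}
\Bigl[\,\prod_{l<i}L_l\prod_{l>j}L_l+O(x^2)\Bigr]. \label{cof}
\end{equation}
These $N(N+1)/2$ forms are linearly independent. Indeed, in a linear relation,
keep the terms with the least $j-i$, divide by $x^{j-i}$, and put $x=0$. Among
these terms take the least $i$, and put $L_i=0$, $z=1$. Only one term survives,
so its coefficient is zero. By counting dimensions, the $C^0_{ij}$ with $i\le j$
are a basis of the forms of degree $N-1$ in $(E,x,z)$.

Let $I_P$ be the ideal obtained by setting $y=0$ in $I$, and let
$R_P=\mathbb R[E,x,z]/I_P=R/yR$. By what was just shown, any polynomial can be
reduced modulo $I_P$ to one of degree at most $N-2$. The space of such
polynomials has dimension $\binom{N+1}3=T$. On the other hand, at each point in
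the plane, the $\binom{d_p+1}3$ Taylor coefficients of order at most $d_p-2$ are
well defined on $R_P$. They can be prescribed independently at different points.
Hence
\begin{equation}
\sum_{\rm plane}\binom{d_p+1}3\le\dim R_P\le T. \label{squeeze}
\end{equation}
Moreover,
\begin{equation}
\dim R_P=T\ \Longrightarrow\
\hbox{$I_P$ contains no nonzero polynomial of degree $\le N-2$.} \label{key}
\end{equation}
Now $C^0$ is real at $y=0$, so the imaginary parts of the $C_{ij}$ have degree
at most $N-2$ there. If $\dim R_P=T$, they vanish. Then $M^{-1}=C/\det M$ is
real in the plane, and so $A$ is real.

The argument for the $z$ axis is the same, with the two variables $(E,z)$. The
$C^0_{ii}$ are a basis of the forms of degree $N-1$, and the polynomials of
degree at most $N-2$ span a space of dimension $\binom N2$. This gives the
second bound in (\ref{bounds}). If it is attained, the off-diagonal cofactors
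vanish on the axis, since their degree there is at most $N-2$. So $A$ is
diagonal. (This last statement is a relative of the Motzkin--Taussky theorem on
Hermitian pencils with linear eigenvalues \cite{mt}. The number $T$ appears in
Ref.~\cite{fppv} as a bound for families that are real to begin with. For $N=4$,
the rank 2 points of determinantal surfaces are bounded in Ref.~\cite{helso}.)

\medskip
{\it Case 2 --- all the points are coplanar.} We must show that $\dim R_P=T$
here too, however degenerate the points may be. We borrow the idea of Eisenbud
and Levine \cite{el} of counting real zeros by the signature of a bilinear form.

We need the theorem of Gulliksen and Neg{\aa}rd \cite{gn}. Consider an
$N\times N$ matrix of linear forms in a complex polynomial ring $S$, whose
cofactors vanish together only on a set of codimension at least 4. Then the
quotient of $S$ by the cofactors has the graded free resolution
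\[
0\to S(-2N)\to S(-N-1)^{N^2}\to S(-N)^{2N^2-2}\to S(-N+1)^{N^2}\to S .
\]
In particular the quotient is Cohen--Macaulay and Gorenstein.

The theorem applies to $M^0$, whose rank is at least $N-1$ for all complex
$(E,\bh)\ne0$. To see this, note that if $x+iy$ or $x-iy$ is nonzero, so is a
corner cofactor, and that otherwise $M^0=E+zJ_z$. Let $R^0=\bigoplus_jR^0_j$ be
the graded algebra $R$ for $A=0$. The Gorenstein property says that its top
piece is $R^0_{2N-4}$, that this piece is one dimensional, and that
multiplication pairs $R^0_j$ with $R^0_{2N-4-j}$ nondegenerately. These
statements hold over the reals as well, since the ideal has real generators.

The theorem also applies to $M^0-tA$ in five variables, because the zero set of
its cofactors is a cone which meets $t=0$ only at the origin. The quotient is
Cohen--Macaulay of dimension one, so $t$ is not a zero divisor in it. Thus, if
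we homogenize any element of $I$, the result lies in the ideal of these
cofactors. Setting $t=0$, we see that its leading form vanishes in $R^0$. If
$F_j\subset R$ is the image of the polynomials of degree at most $j$, it follows
that
\begin{equation}
F_j/F_{j-1}=R^0_j,\qquad F_{2N-4}=R. \label{filt}
\end{equation}
In particular $R$ is finite dimensional, and the points are finite in number.

We next construct the linear functional on $R^0_{2N-4}$. For a form $\phi$ of
degree $2N-4$, put
\begin{equation}
\Lambda(\phi)=\sum_{m=-J}^Jw_m^2\int_{|\bn|=1}\phi(m,\bn)\,d\bn,\qquad
w_m=\prod_{m'\ne m}\frac1{m-m'}. \label{Lam}
\end{equation}
We must check that $\Lambda$ vanishes on the entries of $E^jq(\bh)C^0$, for any
form $q$ of degree $N-3-j$. We have $C^0(m,\bn)=P_{-m}(\bn)/w_m$, where
$P_{-m}(\bn)$ projects onto the eigenvalue $-m$ of $\bn\cdot\bJ$. Therefore
\[
\Lambda(E^jq\,C^0)=\int q(\bn)\sum_mw_mm^jP_{-m}(\bn)\,d\bn .
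\]
Expand the sum in the multipole operators $\tau_l(\bn\cdot\bJ)$, where $\tau_l$
is the orthogonal polynomial of degree $l$ on $\{-J,\dots,J\}$. The matrix
elements of $\tau_l(\bn\cdot\bJ)$ are spherical harmonics of degree $l$ in
$\bn$. Its coefficient is proportional to $\sum_mw_mm^j\tau_l(-m)$, which
vanishes for $j+l\le N-2$ by the Lagrange interpolation formula. Only harmonics
of higher degree than $q$ remain, and the integral is zero, as required.

By (\ref{filt}), $\Lambda$ defines a functional on $R$ that vanishes on
$F_{2N-5}$. It is positive on $\phi^2$ for every nonzero real form $\phi$ of
degree $N-2$. For if $\Lambda(\phi^2)=0$, then $\phi(E,\bn)$ has $N$ roots in
$E$ for each $\bn$, and so $\phi=0$.

Now let $B(\phi,\chi)=\Lambda(\phi\chi)$. Each $\phi\in F_j$ outside $F_{j-1}$
pairs nontrivially with some element of $F_{2N-4-j}$. So $B$ is nondegenerate,
and the orthogonal complement of $F_{N-3}$ is $F_{N-2}$. The signature of $B$
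therefore equals its signature on $F_{N-2}/F_{N-3}$. This is the space of all
forms of degree $N-2$ in four variables. It has dimension $T$, and $B$ is
positive on it. Thus $B$ has signature $T$ for every $A$.

The algebra $R$ is a direct product of local algebras, which are orthogonal
under $B$. There is one factor $R_p$ for each point, and one for each conjugate
pair of nonreal zeros of $I$. A factor of the second kind contains a square root
of $-1$. Multiplication by it reverses the sign of $B$, so such a factor has
signature zero.

On $R_p$, multiplication by $\eta=y-y_p$ is nilpotent, and symmetric with
respect to $B$. Let $U$ be a maximal $\eta$-invariant subspace on which $B$
vanishes. Then $\eta$ acts as zero on $U^\perp/U$, since the image of its last
nonzero power could otherwise be added to $U$. Hence $\eta U^\perp\subset U$,
and $\dim U^\perp/U\le\dim\ker\eta$. The signature of $R_p$ is that of
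$U^\perp/U$, and $\dim\ker\eta=\dim R_p/\eta R_p$. Adding over the points,
\begin{equation}
\sum_p\dim\bigl[R_p/(y-y_p)R_p\bigr]\ge T. \label{lower}
\end{equation}

If every $y_p$ is zero, the left side is at most $\dim R_P$. Then $\dim R_P=T$,
and $A$ is real by case 1. If all the points lie on the $z$ axis, we may apply
this to every plane containing the axis. Then $A_{jk}e^{i(j-k)\varphi}$ is real
for all $\varphi$, and $A$ is diagonal. This proves result 1.

At a conical point, the linear part of $C$ is a nonzero multiple of the adjugate
of the $2\times2$ secular matrix of $\delta E+\delta\bh\cdot\bJ$. It supplies
four independent linear forms, so $R_p=\mathbb R$. If all the points are
conical, (\ref{lower}) says that there are at least $T$ of them, in agreement
with Bruno's sum rule. If they are also coplanar there are exactly $T$, as
claimed in result 2(b).

\medskip
{\it Case 3 --- the points lie on parallel lines.} Let $A$ first be a chain. The
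reasoning in this direction extends that used for the biaxial model in
Refs.~\cite{kg,gt}. The matrix $\ham$ is tridiagonal, with
$\mel k\ham{k+1}=a_k(b_k-x+iy)$. If none of these elements vanishes, its spectrum
is simple. Every point thus lies on one of the lines $x=b_k$, $y=0$.

On the $k$th line, $\ham$ splits into two blocks, on the states $1,\dots,k$ and
$k+1,\dots,N$, which we mark by $<$ and $>$. Each block has a simple spectrum,
and its eigenvectors have nonzero end components. A point is a pair of
eigenvectors $\alpha$, $\beta$ of the two blocks with equal energies. As in
multiparameter spectral theory \cite{atk}, put $G=A-b_kJ_x$ and
\begin{equation}
Z_k=(J_z^<\otimes1-1\otimes J_z^>)^{-1}\,(G^<\otimes1-1\otimes G^>). \label{Z}
\end{equation}
The kernel of $Z_k-z$ is that of $\ham^<\otimes1-1\otimes\ham^>$, and has as a
basis the products $\alpha\otimes\beta$ belonging to the points at height $z$.
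The inverted matrix is diagonal, with entries $j-i>0$ for $i\le k<j$, so $Z_k$
is similar to a real symmetric matrix. There are therefore exactly $k(N-k)$
points on the line, and their vectors $\alpha\otimes\beta$ form a basis of the
tensor product. The sum of $k(N-k)$ over $k$ is $T$. For later use we note that
\begin{equation}
\sum_{p\ {\rm on\ line}\ k}z_p=\tr Z_k=\sum_{i\le k<j}\frac{f_i-f_j}{j-i}.
\label{trace}
\end{equation}

Take $\alpha$ and $\beta$ real and normalized. The secular matrix of
$\delta\bh\cdot\bJ$ has the off-diagonal element
$a_k\alpha_k\beta_{k+1}(\delta x-i\delta y)$. If this vanishes, its diagonal
elements differ by
$\delta z\,(\mel\alpha{J_z}\alpha-\mel\beta{J_z}\beta)$, and the bracket is at
least 1. So each point is conical, and result 2(a) is proved.

For the converse, let the plane $y=0$ contain $T$ points of an arbitrary $A$. By
(\ref{squeeze}), $\dim R_P=T$, and evaluation at the points identifies $R_P$
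with $\mathbb R^T$. Thus $A$ is real, and $I_P$ consists of {\it all} the
polynomials that vanish at the points. If some lines cover the points, the
product of their equations is in $I_P$. By (\ref{key}), there must be at least
$N-1$ lines.

Suppose the lines are $x=c_k$, $k=1,\dots,N-1$. By (\ref{cof}), the leading form
of $C_{1N}$ is $\gamma x^{N-1}$, with $\gamma=\prod_k(-a_k)$. The difference
between $C_{1N}$ and $\gamma\prod_k(x-c_k)$ lies in $I_P$ and has degree at most
$N-2$, so it is zero. In homogeneous form,
\begin{equation}
\bigl[\adj(E+zJ_z+xJ_x-tA)\bigr]_{1N}=\gamma\prod_{k=1}^{N-1}(x-c_kt).
\label{corner}
\end{equation}
The unknown energies of the points have dropped out.

To extract $A$ from this identity we look at large fields along the $z$ axis.
Let $X=J_z+xJ_x-tA$. Near $x=t=0$, $X$ has distinct analytic eigenvalues $e_l$,
and real analytic orthonormal eigenvectors $\psi_l$ which reduce to $\ket l$ at
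the origin. Let $u_l=\langle1|\psi_l\rangle$ and $v_l=\langle N|\psi_l\rangle$.
Putting $z=1$ and $E=-e_l$ in (\ref{corner}), we get
\begin{equation}
u_lv_l\prod_{l'\ne l}(e_{l'}-e_l)=\gamma\prod_k(x-c_kt). \label{uv}
\end{equation}
On the line $t=0$, $X$ is tridiagonal, and perturbation theory gives
$u_l=O(x^{l-1})$ and $v_l=O(x^{N-l})$. By (\ref{uv}) these orders are exact. As
power series in both $x$ and $t$, therefore, $u_l$ and $v_l$ vanish to orders
at most $l-1$ and $N-l$. But by (\ref{uv}) again, these two orders add up to
$N-1$. So $u_l$ vanishes to order exactly $l-1$ in $(x,t)$.

Now consider the exterior product
\begin{align}
\Omega_j&=\ket1\wedge X\ket1\wedge\dots\wedge X^{j-1}\ket1 \nonumber\\
&=\sum_{l_1<\dots<l_j}u_{l_1}\cdots u_{l_j}\prod_{r<s}(e_{l_s}-e_{l_r})\;
\psi_{l_1}\wedge\dots\wedge\psi_{l_j}. \label{wedge}
\end{align}
The first line is a polynomial in $(x,t)$ of degree at most $j(j-1)/2$. In the
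second, the term $(l_1,\dots,l_j)=(1,\dots,j)$ vanishes to order exactly
$j(j-1)/2$, and all the others to higher order. Hence $\Omega_j$ equals the
lowest order part of this one term, which is a nonzero polynomial times
$\ket1\wedge\dots\wedge\ket j$.

Choose $x$ and $t\ne0$ such that no $\Omega_j$ vanishes. For each $j$, the
vectors $\ket1,X\ket1,\dots,X^{j-1}\ket1$ then span the same space as
$\ket1,\dots,\ket j$. It follows that $X\ket j$ is a combination of
$\ket1,\dots,\ket{j+1}$. Being symmetric, $X$ is tridiagonal, and so is $A$. Its
corner cofactor is then $\gamma\prod_k(x-b_k)$, so the $b_k$ are the distinct
numbers $c_k$ in some order. This proves result 2(b).

\medskip
{\it Case 4 --- the points lie on a grid.} Let $\bn=(\sin\theta,0,\cos\theta)$,
with $\sin\theta\ne0$. By case 3, $A$ is tridiagonal in the eigenbases of both
$J_z$ and $\bn\cdot\bJ$. Equation (\ref{quad}) is then an instance of a theorem
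of Nomura and Terwilliger on Leonard pairs \cite{nt}. Here is a short proof by
counting Majorana stars, a device applied to the states of this problem in
Ref.~\cite{gt}.

The part of $A$ of multipole rank $l$ transforms as a state of spin $l$. If it
is nonzero, it is fixed up to a factor by the $2l$ zeros of its Majorana
polynomial on the sphere. Tridiagonality about an axis means that only the
components $0,\pm1$ about that axis occur, so that there are at least $l-1$
zeros at each of its two poles. With two axes we need $4(l-1)\le2l$, or $l\le2$.
For $l=2$ all four zeros are prescribed. The rank 2 part is therefore a multiple
of that of $\{J_z,\bn\cdot\bJ\}$, which is tridiagonal in both bases. This gives
(\ref{quad}), with
\[
b_k=\kappa\,(m_k-\tfrac12)\sin\theta+h_{0x}.
\]
The $b_k$ are distinct, so $\kappa\ne0$, and the lines are equally spaced. The
principal values of the quadratic form are $\kappa(\cos\theta\pm1)/2$ and $0$.
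This is the model (\ref{biax}) with $k_1=|\kappa|$, and result 2(c) is proved.

\medskip
We can now treat Bruno's conjecture, beginning with result 3(a). Let $A$ be a
chain, and $D(A)\subset D(A')$. The points of $A'$ in the plane $y=0$ then obey
\[
\sum(d_p-1)\ge T\ge\sum\binom{d_p+1}3 .
\]
Since $\binom{d+1}3>d-1$ for $d\ge3$, there are exactly $T$ of them, with the
same fields and labels as for $A$. By result 2(b), $A'$ is a chain with the same
set of lines.

The labels tell us which line cuts which bond. On the line $x=b_k$, the $k$
levels of the block $<$ are the lowest at large positive $z$. The point of
largest $z$ on this line therefore has the label $k$. Hence $b'_k=b_k$. Next,
Eq.~(\ref{trace}) shows that the differences $\sigma_i=f'_i-f_i$ satisfy
\begin{equation}
\sum_{i\le k<j}\frac{\sigma_i-\sigma_j}{j-i}=0,\qquad k=1,\dots,N-1.
\label{lap}
\end{equation}
Multiplying by $\sigma_k-\sigma_{k+1}$ and summing over $k$, we get
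$\sum_{i<j}(\sigma_i-\sigma_j)^2/(j-i)=0$. So $A'-A$ is a constant.

If $A$ is diagonal, its points lie on the $z$ axis, since $\ham$ is elsewhere
tridiagonal with no vanishing bond. On the axis, any two of the levels
$f_i-m_iz$ meet once, and the second bound in (\ref{bounds}) is attained. The
sum in that bound increases if any element on the axis is added to $D$. Hence it
is attained for $A'$ too, $A'$ is diagonal, and $D(A')=D(A)$. At large positive
$z$ the levels are ordered by $i$, and at each point the order of the levels
that meet is reversed. So $D$ determines the field at which $\ket i$ meets
$\ket{i+1}$. This field is $f_i-f_{i+1}$, and $A'-A$ is again a constant.

For result 3(b) we need two facts about $A_0$. The first is that each of its
points persists, with the same label and at a nearby field, under a small change
of $A_0$. For a conical point this follows from the implicit function theorem.
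For a crossing of $\ket i$ and $\ket j$ in a diagonal $A_0$, surround the point
by a small sphere with polar angles $\vartheta,\varphi$. The lower of the two
states there is $e^{-i\varphi J_z}\psi(\vartheta)$, where $\psi$ goes from
$\ket i$ at one pole to $\pm\ket j$ at the other. Its Chern number is
$\pm(m_i-m_j)\ne0$. A small perturbation does not alter this number, so the two
levels must still touch inside the sphere.

The second fact is that a Hermitian $V$ whose secular matrix is scalar at every
point of $A_0$ is itself scalar. For diagonal $A_0$ this is immediate, as every
pair $\ket i,\ket j$ forms a doublet. For a chain, $\mel\alpha V\beta=0$ at all
the points of line $k$. Since the $\alpha\otimes\beta$ form a basis, $V$ has no
elements between the two blocks. This holds for each $k$, so $V$ is diagonal,
with entries $\sigma_i$, say. Then $A_0+sV$ is a chain with the same lines. Its
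points do not move to first order in $s$, because
$\mel\alpha V\alpha=\mel\beta V\beta$. Differentiating (\ref{trace}) gives
(\ref{lap}), and the $\sigma_i$ are equal.

Suppose now that result 3(b) is false. Then there are $A_n\to A_0$, and $A_n'$
with $\tr A'_n=\tr A_n$, such that
\[
\delta_n=\|A_n'-A_n\|>n\rho_n,\qquad \rho_n=\rho(A_n,A_n').
\]
By the first fact, to each point $p$ of $A_0$ there correspond fields
$\bh_{p,n}\to\bh_p$ for $A_n$, and $\bh'_{p,n}$ for $A'_n$, with the same label
and with $|\bh'_{p,n}-\bh_{p,n}|\le\rho_n$.

Every label $k$ occurs in $D(A_0)$. We saw this for chains, and for diagonal
$A_0$ it holds because the order of the levels is reversed along the $z$ axis.
If levels $k$ and $k+1$ meet at a field $\bh'$, their separation in zero field
is at most $2J|\bh'|$. Adding these separations for $A'_n$, and using the trace,
we find $\delta_n\le c\,(1+\rho_n)$ for some constant $c$. Since
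$\rho_n<\delta_n/n$, it follows that $\delta_n$ is bounded and $\rho_n\to0$. Any
limit point $A'$ of the $A'_n$ then has $D(A_0)\subset D(A')$ and
$\tr A'=\tr A_0$. By result 3(a), $A'_n\to A_0$.

Pass to a subsequence along which $(A_n'-A_n)/\delta_n$ tends to a limit $V$,
which is traceless and has unit norm. For Hermitian $H$ near
$H_p=A_0-\bh_p\cdot\bJ$, let $\Phi_p(H)$ be the traceless part of the
restriction of $H$ to the span of its two levels near $E_p$, written in a
smoothly varying orthonormal basis. This function is smooth, and vanishes when
the two levels coincide. Its derivative at $H_p$ is the traceless part of the
secular matrix. Now
\[
\Phi_p(A_n'-\bh'_{p,n}\cdot\bJ)-\Phi_p(A_n-\bh_{p,n}\cdot\bJ)=0 .
\]
Divide by $\delta_n$ and let $n\to\infty$. As $\rho_n/\delta_n\to0$, the secular
matrix of $V$ is scalar at every point of $A_0$. By the second fact $V$ is
scalar, which is impossible. This proves result 3(b).

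Finally, subtracting the middle principal value times $\bJ^2$ brings any $Q$ in
result 3(c) to the form $\frac12\kappa\{J_z,\bn\cdot\bJ\}$ in a suitable frame.
If $\bn$ is not along the $z$ axis, this is a chain. Otherwise it is
$\pm\kappa J_z^2$, whose points are twofold, since $\pm\kappa m^2-mz$ takes no
value three times. Thus (\ref{lip}) holds near each $Q$. The set $\|Q\|=1$ is
compact, and both sides of (\ref{lip}) scale linearly when $A$ and $A'$ are
rescaled together. Result 3(c) follows.

\medskip
It is worth seeing what these results say about the model (\ref{biax}). We may
add to it any function of the spin component along one family of lattice lines.
The points then stay on those lines, and are still given exactly by
Eq.~(\ref{Z}). Unless the function is quadratic, however, no second family of
$2J$ lines can cover them. No other combination of higher anisotropies, weak or
strong, can place $T$ points on a $2J\times2J$ grid either. Further, by
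(\ref{lip}), any Hamiltonian that reproduces the labelled lattice to within
$\rho$ agrees with (\ref{biax}) to within $K\rho$, apart from a constant.

The count of points in result 2(b) and (c) cannot simply be omitted. For $J=2$
and $A=J_z^3$, the only degenerate fields are $z=1,3,4,7$ on the $z$ axis, and
these fit on a $4\times4$ grid. Also, the constants in result 3 come from a
compactness argument. We have no estimate for $\epsilon$, and do not claim that
the measured fourth order anisotropy of Fe$_8$ lies within it. Bruno's
conjecture remains open for Hamiltonians outside the set described in result 3.

\end{document}
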